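\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exintr}{Example}
\newtheorem{remintr}{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\calA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bfM}{\mathbf M}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Hom}{Hom}
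\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Splitting fillings of contact connected sums]
{Splitting fillings of contact connected sums via holomorphic annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the topological content of Eliashberg's splitting theorem for fillings of contact connected sums to higher dimensions. A six-dimensional symplectically aspherical filling is a smooth boundary connected sum along the belt sphere, provided it is simply connected, spin, and has no $2$-torsion in its second homology. The same holds for highly connected Stein fillings of any dimension. For all aspherical fillings of sufficiently large minimal Chern number we obtain the splitting of the fundamental group and, in the separating case, of the cohomology ring. The proofs use a moduli space of boundary un-noded holomorphic annuli.
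\end{abstract}

\subjclass[2020]{53D35; 57R17, 57R65, 32Q65}

\maketitle


\section{Introduction}

In \cite{eli90} Eliashberg showed that every symplectic filling of a $3$-dimensional contact connected sum can be cut open along a ball bounded by the belt sphere, see also \cite{ce12}. The ball is swept out by holomorphic discs, and it is embedded thanks to positivity of intersections. This tool is lost in higher dimensions. Ghiggini--Niederkr\"uger--Wendl \cite[Question 1.1]{gnw16} asked whether the theorem nevertheless survives for symplectically aspherical fillings. They proved that the belt sphere is null-bordant in every such filling, and null-homotopic if the contact manifold has dimension five. It matters that the connected sum is a contact one: by Bowden--Crowley--Stipsicz \cite{bcs15} and \cite{gnw16} there are Stein fillings of smooth connected sums that do not split. Apart from situations in which the topology of all fillings is known, as in \cite{mcd91,bgz19,zho23}, we are not aware of a result that decomposes the filling itself. The purpose of this paper is to provide such results.

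Throughout, $n\geq3$, and $(M,\xi)$ is the contact connected sum of closed, connected, co-oriented contact manifolds $(M_1,\xi_1)$ and $(M_2,\xi_2)$ of dimension $2n-1$. The belt sphere $S$ cuts $M$ into the punctured summands $M_1^\circ$ and $M_2^\circ$. By a {\bf filling} $(W,\Omega)$ we mean a connected strong symplectic filling of $(M,\xi)$. It is {\bf aspherical} if $\Omega$ vanishes on $\pi_2(W)$. We say that $W$ {\bf splits} if $S$ bounds a properly embedded smooth $(2n-1)$-ball in $W$.

\begin{thmintr}
\label{thm:six}
Let $W$ be an aspherical filling of a $5$-dimensional contact connected sum. If $W$ is simply connected and spin, and $H_2(W)$ has no $2$-torsion, then $W$ splits. In particular, $W$ is a boundary connected sum $W_1\natural W_2$ with $\partial W_i$ diffeomorphic to $M_i$.
\end{thmintr}

No assumption is made on the summands. In arbitrary dimension we prove:

\begin{thmintr}
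\label{thm:high}
Let $W$ be a filling of a simply connected contact connected sum of dimension $2n-1\geq5$. If $W$ is homotopy equivalent to a wedge of $n$-spheres, then $W$ splits. In particular, $W=W_1\natural W_2$, where $\partial W_i$ is the connected sum of $M_i$ and a homotopy sphere.
\end{thmintr}

This covers all $(n-1)$-connected Stein fillings, and hence all Stein fillings if $M_1$ and $M_2$ are homotopy spheres. Theorems \ref{thm:six} and \ref{thm:high} answer the question of \cite{gnw16} for connected sums affirmatively, up to diffeomorphism, for these two classes of fillings. They are not a consequence of the contractibility of the belt sphere:

\begin{exintr}
Attach two $3$-handles to $D^6$ such that the resulting $3$-spheres have intersection number $6$. This parallelisable handlebody $W$ carries a Stein structure, see \cite{ce12}. By Smale \cite{sma62} its boundary is a smooth connected sum $M'\#M''$ of simply connected manifolds with $H_2(M')=\Z_2^2$ and $H_2(M'')=\Z_3^2$. The separating sphere has order a power of $2$ in $\pi_4(M'^\circ)$ and a power of $3$ in $\pi_4(M''^\circ)$. So it is null-homotopic already in $\partial W$, cf.\ \cite{rub97}. Still, $\partial W$ is not a contact connected sum of contact structures on $M'$ and $M''$. Otherwise, each of the two pieces provided by Theorem \ref{thm:high} would have $b_3\geq2$, whereas $b_3(W)=2$.
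\end{exintr}

The algebraic part of Eliashberg's theorem needs no connectivity assumption. We call a filling {\bf admissible} if it is aspherical and $c_1(\pi_2W)=N\Z$ with $N=0$ or $N\geq n-1$. Examples are Liouville fillings with $c_1=0$, fillings with $\pi_2=0$, and $6$-dimensional aspherical spin fillings.

\begin{thmintr}
\label{thm:group}
For every admissible filling $W$ one of the following holds:
\begin{enumerate}
\item[(a)] $\pi_1W=G_1*G_2$, and $G_i$ contains the image of $\pi_1M_i^\circ$.
\item[(b)] $\pi_1W=G_0*\langle\sigma\rangle$ with $\sigma$ of infinite order, and the images of $\pi_1M_1^\circ$ and $\pi_1M_2^\circ$ lie in $G_0$ and $\sigma G_0\sigma^{-1}$, resp.
\end{enumerate}
\end{thmintr}

These are the groups one gets by attaching a $1$-handle to a disconnected, resp.\ connected, filling of $M_1\sqcup M_2$. Case (b) is impossible if $H^1(W)$ injects into $H^1(M)$, as it does for Stein fillings.

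\begin{thmintr}
\label{thm:ring}
Let $W$ be an admissible filling for which {\rm(b)} does not hold. With coefficients in any commutative ring, $H^{>0}(W)$ is the direct sum of two graded ideals $I_1$ and $I_2$. Moreover, $I_1$ lifts to $H^*(W,M_2^\circ)$ and $I_2$ lifts to $H^*(W,M_1^\circ)$ in such a way that all products of the respective lifts vanish in $H^*(W,M)$.
\end{thmintr}

Our starting point is an observation on which Schmaltz--Suhr--Zehmisch \cite{ssz} base their proof that weakly fillable contact manifolds are tight. Along a Legendrian open book in a pseudo-convex boundary, non-constant holomorphic curves have positive winding number. Hence, discs of winding number one acquire interior nodes only; their limits are {\bf boundary un-noded}. A trivialisation of the boundary condition orients the compactified moduli space, which can then be used as an oriented cobordism. We apply this idea to annuli. Sphere bubbles do not occur in our setting, so that we can do without the polyfold perturbations of \cite{ssz}.

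Following \cite{gnw16} and Geiges--Zehmisch \cite{gz16}, we fill two parallel copies of $S$ by holomorphic discs. This gives two singular hypersurfaces in $W$, which intersect in a closed manifold $Z$ of dimension $2n-2$. For $n=2$ the intersection would be empty. Our substitute is Theorem \ref{thm:annuli}: $Z$ is null-homologous in a path space of $W$. Indeed, a point of $Z$ is a nodal annulus, and smoothing the node produces a moduli space that has no other end. Degenerations of annuli are familiar from the Cardy relation, cf.\ \cite{abo10}, and the use of path spaces to record intersections goes back to Hatcher--Quinn \cite{hq74}. The holomorphic curves are treated in Sections \ref{sec:neck} and \ref{sec:curves}. Theorems \ref{thm:group} and \ref{thm:ring} are deduced in Section \ref{sec:algebra}, and Theorems \ref{thm:six} and \ref{thm:high} in Section \ref{sec:smooth}.

\begin{remintr}
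Our results concern the smooth topology of $W$. We do not show that the pieces $W_i$ are symplectic fillings of $(M_i,\xi_i)$, and we do not know whether the topological assumptions in Theorem \ref{thm:six} can be dropped. The condition on the Chern class is used once, in the proof of Lemma \ref{lem:compact}.
\end{remintr}


\section{The neck of a connected sum}
\label{sec:neck}

From now on $(W,\Omega)$ is an admissible filling. Unless indicated otherwise, coefficients are integral.

\subsection{The standard cylinder}

On $\C\times\C^{n-2}\times\C$ we use coordinates $z$, $w=p+\rmi q$ and $\zeta=x+\rmi t$. Put
\[
\varphi=\tfrac14\big(|z|^2+|w|^2\big)+\tfrac12x^2\,,\qquad
\psi=|z|^2+|p|^2+x^2\,,\qquad
\lambda=-\rmd\varphi\circ\rmi\,.
\]
Both functions are strictly plurisubharmonic, $\rmd\lambda$ is the standard symplectic form, and
\begin{equation}
\label{eq:bounds}
\tfrac14\big(\psi+|q|^2\big)\leq\varphi\leq\tfrac12\psi+\tfrac14|q|^2\,.
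\end{equation}
The Liouville flow of $\lambda$ preserves $t$ and identifies $\{\varphi>0\}$ with the symplectisation of the cylinder $\{\varphi=1\}$. The germ of $\xi$ along $S$ is the germ of $\ker\lambda$ along $\{t=0\}$ in this cylinder, see \cite[Sections 1 and 2.1]{gz16}. The contact vector field $\partial_t$ is transverse to this sphere. Cutting off its Hamiltonian, one obtains contact embeddings of arbitrarily long pieces of the cylinder into $M$. We let $M_1^\circ$ be the side of negative $t$.

\subsection{A pseudo-convex model}

Choose $T>2$ and a smooth function $\kappa\co\R\to[\frac1{50},1]$ with $\kappa''<1$ that equals $1$ for $|t|\leq2$ and $\frac1{50}$ for $|t|\geq T$. After multiplying $\Omega$ by a small constant, the set
\[
\UU=\big\{\tfrac1{100}\leq\varphi\leq\kappa(t),\ |t|\leq T+1\big\}
\]
embeds into the cylindrical end of the completion of $W$, preserving Liouville forms. Extend $\{\varphi=\kappa(t)\}$ to a graph over $M$ in this end, and let $W^+$ be the compact domain it bounds.

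Let $J$ be a compatible almost complex structure on $W^+$ that equals $\rmi$ on $\UU$ and preserves the kernel of the Liouville form along $\partial W^+\setminus\UU$. These requirements agree for $T\leq|t|\leq T+1$, where $\partial W^+$ is a level set of $\varphi$. As $\varphi-\kappa(t)$ is strictly plurisubharmonic, $\partial W^+$ is $J$-convex.

By \eqref{eq:bounds} we have $\varphi\geq\frac1{16}$ on the set
\begin{equation}
\label{eq:away}
\UU\cap\big\{\max(\psi,|q|^2)\geq\tfrac14\big\}\,.
\end{equation}
Hence, this compact set avoids the frontier of $\UU$ in $W^+$. Therefore, $\Phi=\max(1,\psi,|q|^2)$ on $\UU$, extended by $1$, is a continuous plurisubharmonic function on $W^+$. The Liouville vector field is transverse to all boundary faces of the domain $\{\Phi=1\}$. Up to rounding corners this domain is diffeomorphic to $W$, and we write
\[
W=\{\Phi=1\}\,,\qquad M=\partial W
\]
from now on. The use of a cornered boundary is taken from \cite{gnw16}. The part of $M$ with $|t|\leq2$ is the {\bf neck}
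\[
\NN=\partial\{\psi\leq1,\ |q|\leq1\}\times[-2,2]\,.
\]
Its slice at $t=0$ is $S$. The slices at $t_1=-1$ and $t_2=1$ are denoted by $S_1\subset M_1^\circ$ and $S_2\subset M_2^\circ$. Let $Q\subset\NN$ be given by $z\in[0,\infty)$ and $|t|\leq1$. This is the product of a hemisphere with an interval, so $Q$ is contractible.

\subsection{A family of Legendrian open books}

For $|q|\leq1$ and $|t|\leq1$ let $L_{q,t}\subset\NN$ be the $n$-sphere on which $\psi=1$, $\im w=q$ and $\im\zeta=t$. The complement $L^*_{q,t}$ of the binding $\{z=0\}$ is totally real. It is identified with the product of $S^1$ and an open ball by $\vartheta=\arg z$ and $(p,x)$. On $L_{q,t}$ we have
\begin{equation}
\label{eq:lob}
-\rmd\psi\circ\rmi=2|z|^2\rmd\vartheta\,,\qquad
\Omega=\rmd\big(\tfrac12|z|^2\rmd\vartheta\big)\,.
\end{equation}


\section{Holomorphic discs and annuli}
\label{sec:curves}

In this section a {\bf curve} is a non-constant $J$-holomorphic map $u\co\Sigma\to W^+$, defined on a disc or an annulus, that sends each boundary circle into one of the $L_{q,t}$.

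\subsection{Winding numbers}

The first lemma corresponds to \cite[Section 3.2]{ssz}.

\begin{lem}
\label{lem:winding}
A curve $u$ takes values in $W$. No interior point is mapped to $\partial W^+$ or to $\UU\cap\{\psi=1\}$. The boundary avoids the bindings, and $\vartheta\circ u$ is an orientation preserving covering of $S^1$ on each boundary circle.
\end{lem}

\begin{proof}
The subharmonic function $\Phi\circ u$ equals $1$ on $\partial\Sigma$, and hence everywhere. The second claim is the strong maximum principle. By Hopf's lemma the outward derivative of $\psi\circ u$ is positive along $\partial\Sigma$. According to \eqref{eq:lob} it is the value of $u^*(2|z|^2\rmd\vartheta)$ on the positive unit tangent vector.
\end{proof}

The degree of this covering is the {\bf winding number} of the boundary circle. Capping off the boundary circles inside the spheres $L_{q,t}$ yields a $2$-sphere. By asphericity and \eqref{eq:lob} the energy of $u$ is $\int_{\partial\Sigma}u^*(\frac12|z|^2\rmd\vartheta)$. This is at most $\pi$ times the sum of the winding numbers.

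\subsection{Standard discs}

The {\bf standard discs} are the maps
\[
\D\ni\tau\longmapsto(r\tau,\,p+\rmi q,\,x+\rmi t)\,,\qquad r=\sqrt{1-|p|^2-x^2}\,,
\]
as far as their image lies in $\UU$. This is the case if they meet
\[
\UU_0=\UU\cap\big\{|p|^2+x^2>\tfrac14\ \text{ or }\ |q|>\tfrac12\big\}\,.
\]
They have Maslov index $2$ for $r>0$. The next lemma is a variant of Niederkr\"uger's uniqueness statement for Bishop discs, see \cite[Proposition 7]{nie06} and \cite[Section 3.3]{ssz}.

\begin{lem}
\label{lem:standard}
Let $u$ be a curve that meets $\UU_0$ or is contained in $\UU$. Then $u$ is contained in $\UU$, and $w\circ u$ and $\zeta\circ u$ are constant. In particular, if $u$ is a disc of winding number one, it is a reparametrised standard disc.
\end{lem}

\begin{proof}
Suppose that $u$ meets $\UU_0$. Then $\re h>\frac12$ at a point of $u(\Sigma)\cap\UU$, where $h$ is one of the complex linear functions $\langle e,(w,\zeta)\rangle$ and $-\rmi\langle e,w\rangle$ for a real unit vector $e$. The set $U=\UU\cap\{\re h>\frac12\}$ is contained in \eqref{eq:away}, so it is open in $W^+$. Let $G$ be a component of $u^{-1}(U)$.

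If $h\circ u$ is not constant on $G$, it maps $G\setminus\partial\Sigma$ onto a bounded, non-empty open subset of $\C$. Each $h(L_{q,t})$ lies in a line, which is horizontal for the first kind of $h$ and vertical for the second. So the frontier of our open set is contained in the union of $\{\re=\frac12\}$ and at most two parallel lines. All components of the complement of this union are unbounded, which is a contradiction. Thus, $h\circ u$ is constant on $G$. Then $G$ is closed, and $G=\Sigma$.

Now let $u(\Sigma)\subset\UU$, and let $f$ be a component of $(w,\zeta)\circ u$. As $\im f$ is locally constant on $\partial\Sigma$, the area $\pm\int_{\partial\Sigma}\im f\,\rmd(\re f)$ of $f$ vanishes. Hence, $f$ is constant. Finally, $|z\circ u|$ is constant on $\partial\Sigma$, and the argument principle applies.
\end{proof}

\subsection{Regularity and orientation}
\label{subsec:regular}

We will use two kinds of curves: discs of winding number one, and annuli with one boundary circle on each of $S_1$ and $S_2$, both of winding number one.

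Standard discs with $r>0$ are Fredholm regular, because their linearised problem is triangular with one summand of Maslov index $2$ and $n-1$ summands of Maslov index $0$. Any other curve $u$ of the two kinds leaves $\UU$ and avoids $\UU_0$ by Lemma \ref{lem:standard}. By Lemma \ref{lem:winding} we have $u^{-1}(M)=\partial\Sigma$, and $u$ is an embedding near $\partial\Sigma$. Thus, $u$ is a proper map that covers its image with degree one, and its injective points are dense. The same applies to a pair of discs with boundaries on $S_1$ and $S_2$, regarded as a single map. If both discs of such a pair are standard, they are disjoint.

Consequently, the usual transversality arguments \cite[Chapter 3]{mcsa04}, \cite{zeh15} work with perturbations of $J$ in the interior of $W^+\setminus\UU$. We choose $J$ such that the moduli spaces below, including their point constraints, are cut out transversally.

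The coordinates $(\vartheta,p,x)$ trivialise $TL^*_{q,t}$, continuously in $(q,t)$. This orients the moduli spaces as in \cite[Section 8.1]{fooo09} and \cite[Remark 7.4.3]{ssz}: one pinches off a disc along each boundary circle, orients the problem on that disc by the trivialisation, and uses the complex orientation on the remaining closed surface. The construction takes place in a collar of the boundary. It therefore applies to annuli, and it commutes with the smoothing of an interior node up to a universal sign.

A disc of winding number one differs from a standard disc near the binding by a sphere. So its Maslov index is $2+2c$ with $c\in N\Z$. For $t=t_i$ and variable $q$, the space of such discs modulo reparametrisation has dimension $2n-3+2c$. By admissibility this number is negative if $c<0$. Hence:
\begin{equation}
\label{eq:maslov}
\text{Discs of winding number one on $S_1$ or $S_2$ have Maslov index at least $2$.}
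\end{equation}

\subsection{Filling the neck}
\label{subsec:discs}

Let $P$ be the space of discs $u\co(\D,\partial\D)\to(W,L^*_{q,t})$, where $|q|\leq1$ and $|t|\leq1$, of winding number one and Maslov index $2$ that satisfy $\vartheta\circ u(\rmi^k)=\rmi^k$ for $k=0,1,2$. We add the constant standard discs, i.e.\ those with $r=0$. Let $P_i\subset P$ be the subspace with $t=t_i$.

The discs that meet $\UU_0$ are standard. They form a collar of the part $\partial_0P$ of $P$ on which $r=0$ or $|q|=1$. All other discs have their boundary in the compact region $\{|z|^2\geq\frac34,\ |q|\leq\frac12\}$, away from the bindings. They form a compact set by the argument of \cite[Remark 4.4.1]{ssz}: the energy is bounded, so Gromov compactness \cite{fz15} applies; there are no sphere bubbles; and by Lemma \ref{lem:winding} only one non-constant disc can be present in the limit, whose parametrisation is fixed by the three conditions on $\vartheta$.

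Thus, $P$ is a compact oriented manifold of dimension $2n-2$, possibly disconnected, with boundary $\partial_0P\cup P_1\cup P_2$. Put
\[
D=P\times\D\,,\qquad D_i=P_i\times\D\,,\qquad F\co D\to W,\quad F(u,\tau)=u(\tau)\,.
\]
The preimage $F^{-1}(M)$ is $(P\times\partial\D)\cup(\partial_0P\times\D)$, and it is mapped into the part $|t|\leq1$ of the neck. The map $F\co\partial D_i\to S_i$ has degree $\pm1$, because $F$ is a homeomorphism over the part of $S_i$ where $|q|=1$, $\psi<1$ and $z\neq0$. Let
\[
\delta\in H^1(W)
\]
be the Poincar\'e dual of $F_*[D_1,\partial D_1]$. The cobordism $D$ shows that $D_2$ defines the same class up to sign.

Let $\PP$ be the contractible space of paths $\gamma\co[0,1]\to W$ with $\gamma(1)\in Q$, fibred over $W$ by $\gamma\mapsto\gamma(0)$. As $u(1)\in Q$ for all $u\in P$, the map $F$ lifts to
\begin{equation}
\label{eq:lift}
D\longrightarrow\PP\,,\qquad(u,\tau)\longmapsto\Big(s\mapsto u\big((1-s)\tau+s\big)\Big)\,.
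\end{equation}
We identify $\LL=\PP\times_W\PP$ with the space of paths in $W$ that start and end in $Q$. The fibre product
\[
Z=D_1\times_WD_2
\]
lies over the interior of $W$. By Section \ref{subsec:regular} it is a closed oriented manifold of dimension $2n-2$, and \eqref{eq:lift} maps it to $\LL$.

\subsection{Boundary un-noded annuli}

\begin{thm}
\label{thm:annuli}
The class of $Z$ vanishes in $H_{2n-2}(\LL)$.
\end{thm}

For $\ell>0$ put $\Sigma_\ell=[-\ell,\ell]\times\R/2\pi\Z$. Let $\calA$ be the space of all $(\ell,q_1,q_2,u)$, where $u\co\Sigma_\ell\to W$ is a curve of Maslov index $4$ such that
\begin{itemize}
\item the circles $\{s=-\ell\}$ and $\{s=\ell\}$ are mapped to $L^*_{q_1,t_1}$ and $L^*_{q_2,t_2}$, resp., with winding number one for the boundary orientation, and
\item $\vartheta\circ u(\pm\ell,0)=1\in S^1$.
\end{itemize}
As $t_1\neq t_2$, Lemma \ref{lem:standard} shows that these curves avoid $\UU_0$. So $|q_i|\leq\frac12$, and the boundary circles stay in a compact set away from the bindings. The Fredholm index for fixed $(\ell,q_1,q_2)$ is $4$. Hence, $\calA$ is an oriented manifold without boundary of dimension
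\[
4+1+2(n-2)-2=2n-1\,.
\]
Restriction of $u$ to the segment $[-\ell,\ell]\times\{0\}$ defines a map $\calA\to\LL$.

Using M\"obius transformations that fix $1$, we regard $Z$ as the space of pairs of discs $(u_1,u_2)$ of winding number one and Maslov index $2$, with boundaries on $S_1$ and $S_2$, such that $u_1(0)=u_2(0)$ and $\vartheta\circ u_i(1)=1$. The two halves of $\Sigma_\ell$ embed into $\D$ by $(s,\theta)\mapsto\rme^{\mp(s+\rmi\theta)-\ell}$. Both embeddings send the segment $\{\theta=0\}$ into $[0,1]$.

\begin{lem}
\label{lem:compact}
The function $\ell$ is bounded away from zero on $\calA$. Every sequence in $\calA$ has a subsequence that converges in $\calA$ or Gromov converges, with $\ell\to\infty$, to an element of $Z$.
\end{lem}

\begin{proof}
The energy is at most $2\pi$. Each segment $[-\ell,\ell]\times\{\theta\}$ is mapped to a path from $S_1$ to $S_2$. If $d>0$ is the distance of these spheres, the Cauchy--Schwarz inequality bounds the energy from below by $\pi d^2/\ell$. This proves the first claim.

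Pass to a Gromov convergent subsequence. There are no non-constant spheres. So the limit consists of a principal part and, possibly, disc bubbles at its boundary. The principal part is an annulus if $\ell$ stays bounded, and otherwise a pair of discs that meet at their centres.

Suppose that a non-constant disc bubbles off at the boundary circle on $S_i$. By Lemma \ref{lem:winding} it uses up the entire winding number of that circle. By the same lemma the adjacent principal component is constant, with value a point of $S_i\cap\{\psi=1\}$. If this component is the annulus, it cannot reach the other sphere. If it is a disc, the second principal disc passes through that point at its centre. This disc cannot be constant, as its boundary lies on the other sphere, and it cannot be non-constant by Lemma \ref{lem:winding}.

So the limit is boundary un-noded. The convergence is smooth near the boundary, which preserves winding numbers and the conditions on $\vartheta$. In the nodal case the Maslov indices of the two discs add up to $4$. By \eqref{eq:maslov} both are equal to $2$.
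\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:annuli}}]
We use the gluing theorem at one interior node in the following form. Given a compact, transversally cut out family of two-component nodal curves, for all large $\ell$ the solutions on $\Sigma_\ell$ that are Gromov close to it are regular. They form a manifold that gluing identifies with the given family, compatibly with orientations, and each glued curve is $C^0$-close to the corresponding preglued map. See \cite[Theorem 10.1.2]{mcsa04}. The proof given there for spheres alters the curves only near the node, and of the remaining domain it needs only a bounded right inverse of the linearised operator. It is thus unaffected by totally real boundary conditions, the parameters $q_i$ and the two boundary constraints; cf.\ the treatment of interior nodes of bordered curves in \cite[Section 7.2]{ssz}.

By Lemma \ref{lem:compact}, for large $\ell_0$ all elements of $\calA$ with $\ell=\ell_0$ are close to $Z$. Hence, $\calA\cap\{\ell\leq\ell_0\}$ is a compact oriented manifold whose boundary is identified with $\pm Z$. On the boundary, the map to $\LL$ is homotopic to the map that follows $u_1$ from $1$ to the node and $u_2$ from the node to $1$ along hyperbolic geodesics. Since $\D$ is convex, this map is in turn homotopic to the one given by \eqref{eq:lift}.
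\end{proof}


\section{Algebraic splitting}
\label{sec:algebra}

The coordinates on $\UU$ other than $t$ are no longer needed, and we reuse their names.

\subsection{The fundamental group}

Let $G=\pi_1W$ act on the universal cover $\widetilde W$. Fix a lift of the neck, and denote it and its subsets by the same letters as before. There is a unique lift $\widetilde F\co D\to\widetilde W$ that maps $P\times\{1\}$ to $Q$. Choose points $b_1,b_2\in\NN$ with $t=-2$ and $t=2$, resp., and put $\BB=Gb_1\cup Gb_2$.

For $y\notin\widetilde F(D_i)$ let $\nu_i(y)$ be the intersection number of $\widetilde F|_{D_i}$ with a path from $b_2$ to $y$. This is well defined as $\widetilde W$ is simply connected. Because $\partial D_i\to S_i$ has degree $\pm1$, we can choose the orientation of $P$, and with it those of $D_1$ and $D_2$, such that $\nu_1(b_1)=\nu_2(b_1)=1$. The cobordism $D$ shows that $\nu_1$ and $\nu_2$ agree on $\partial\widetilde W$ outside the part $|t|\leq1$ of $\NN$. Call their common value $\nu$. For $g\neq1$ the function $\nu$ is constant on $g\NN$, with value $f(g)$, say.

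\begin{lem}
\label{lem:nested}
Put $(c,c')=(0,1)$ for $g=1$ and $(c,c')=\big(f(g),f(g^{-1})\big)$ otherwise. Then
\[
\big(\nu(y)-c\big)\big(\nu(g^{-1}y)-c'\big)=0\qquad\text{for all }y\in\BB\,.
\]
\end{lem}

\begin{proof}
The functions $v_1=\nu_1-c$ and $v_2=\nu_2\circ g^{-1}-c'$ are the multiplicities of locally finite $2n$-chains. Modulo $\partial\widetilde W$ their boundaries are $\widetilde F(D_1)$ and $g\widetilde F(D_2)$. The constants are chosen such that $v_1$ vanishes near $gS_2$, and $v_2$ vanishes near $S_1$ and at $b_1$. The fibre product of the two hypersurfaces is the union $Z_g$ of those components of $Z$ whose paths lift to paths from $Q$ to $gQ$. The class of $Z_g$ vanishes in the corresponding component of $\LL$ by Theorem \ref{thm:annuli}.

Modulo $\partial\widetilde W$, the chain with multiplicity $v_1v_2$ has as its boundary the sum of the images of two chains: the one in $D_1$ with multiplicity $v_2\circ\widetilde F$, and the one in $D_2$ with multiplicity $v_1\circ g\widetilde F$. Both vanish near $\partial D_i$. Their boundaries are the images of $Z_g$ with opposite orientations, since the intersection product of co-oriented hypersurfaces is anti-commutative.

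The segments from the points of $Z_g$ to $P_i\times\{1\}$ sweep out a chain in $D_i$ that has the same boundary modulo $P_i\times\{1\}$. It vanishes near the rest of $P_i\times\partial\D$. Therefore, the two chains in $D_i$ have the same multiplicities. Hence, the boundary of $v_1v_2$ is, up to sign, the cycle swept out by the paths of $Z_g$. This cycle is zero in $H_{2n-1}(\widetilde W,Q\cup gQ)$, so it has intersection number zero with every path between two points of $\BB$. Thus, $v_1v_2$ is constant on $\BB$, and it vanishes at $b_1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:group}}]
The case $g=1$ of Lemma \ref{lem:nested} shows that $\nu$ takes only the values $0$ and $1$ on $\BB$. Put $\HH=\{\nu=1\}\subset\BB$. The set $g\HH$ separates $hb_1$ from $hb_2$ if and only if $g=h$, so the partitions $\{g\HH,\BB\setminus g\HH\}$ are pairwise distinct. By Lemma \ref{lem:nested} any two of them are nested, i.e.\ one of the four intersections of their parts is empty. Any two points of $\BB$ are separated by only finitely many of them, because a compact path meets only finitely many translates of $\widetilde F(D)$.

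By Dunwoody's structure theorem \cite[Section II.1]{dd89} such a family of partitions is the edge set of a $G$-tree. Moreover, there is an equivariant map $y\mapsto[y]$ from $\BB$ to the vertices such that an edge separates $[y]$ from $[y']$ if and only if the partition separates $y$ from $y'$. In our case $G$ acts freely and transitively on the edges, and $[b_1]$ and $[b_2]$ are the ends of one edge. A loop in $M_i^\circ$ at $b_i$ can be homotoped off the region $|t|<2$ of the neck. Then its lifts avoid all translates of $\widetilde F(D)$. So the image of $\pi_1M_i^\circ$ fixes $[b_i]$.

If the quotient graph is a segment, Bass--Serre theory gives (a), with $G_i$ the stabiliser of $[b_i]$. If it is a loop, then $[b_2]=\sigma[b_1]$ for some $\sigma\in G$, and we get (b) with $G_0$ the stabiliser of $[b_1]$.
\end{proof}

The value of $\delta$ on $g\in G$ is, up to sign, $\sum_h\big(\nu(h^{-1}gb_1)-\nu(h^{-1}b_1)\big)$. This is the signed number of edges between $[b_1]$ and $g[b_1]$, which vanishes if the quotient graph is a segment. Hence, $\delta=0$ whenever (b) does not hold.

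\subsection{Splitting operators}

The following theorem is the source of our remaining results. A bar denotes the composition with the natural map to absolute cohomology.

\begin{thm}
\label{thm:operators}
Suppose that $\delta=0$. For all abelian groups $\Lambda$ and all $k\geq1$ there are homomorphisms
\[
E_1\co H^k(W;\Lambda)\to H^k(W,M_2^\circ;\Lambda)\,,\qquad
E_2\co H^k(W;\Lambda)\to H^k(W,M_1^\circ;\Lambda)\,,
\]
natural in $\Lambda$, with the following properties for classes $x$ and $y$ with arbitrary coefficient groups:
\begin{enumerate}
\item[(i)] $\bar E_1+\bar E_2=\id$,
\item[(ii)] $E_i(x\cup y)=E_ix\cup y$,
\item[(iii)] $E_1x\cup E_2y=0$ in $H^*(W,M)$,
\item[(iv)] $\bar E_1$ and $\bar E_2$ are projections.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B$ be a closed ball of large dimension $m$. Put $\bfW=W\times B$, $\bfM=M\times B$ and $\bfM_i=M_i^\circ\times B$, and identify the (co)homology of these spaces with that of their first factors. Embed $D$ into $\bfW$ over $F$, away from $W\times\partial B$ and smoothly in the interior. Orient $D_1$ and $D_2$ as parts of the boundary of $D$.

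We have $H_{2n}(W,M_1^\circ)\cong H^0(W,M_2^\circ)=0$, and $H_{2n-1}(W,M_1^\circ)\cong H^1(W,M_2^\circ)$ injects into $H^1(W)$. The same holds with the indices exchanged. As $\delta=0$, the exact sequence of the triple provides unique classes
\[
\omega_i\in H_{2n}(\bfW,D_i\cup\bfM_i)\qquad\text{with}\qquad\partial\omega_i=[D_i,\partial D_i]\,.
\]
Since $\PP$ is contractible, $H^k(W)$ is the cohomology $H^k(W,\PP)$ of the mapping cylinder pair. Via \eqref{eq:lift}, each $x\in H^k(W;\Lambda)$ thus determines a class $\hat x\in H^k(\bfW,D;\Lambda)$. We define $E_ix$ to be the Poincar\'e dual of
\[
\omega_i\cap\hat x\in H_{2n-k}(W,M_i^\circ;\Lambda)\,.
\]
Property (ii) holds because $\widehat{x\cup y}=\hat x\cup y$.

(i) The class $\omega_1+\omega_2\in H_{2n}(\bfW,D\cup\bfM)$ has trivial boundary in $H_{2n-1}(D\cup\bfM,\bfM)$. So it is the image of a multiple of $[W,M]$. This multiple can be read off from the local degree of the boundary at a point of $M_1^\circ\setminus\NN$. It is $\pm1$, because $\partial D_1\to S_1$ has degree $\pm1$. Reversing the orientation of $P$ if necessary, we make it $+1$. Taking the cap product with $\hat x$ gives (i).

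(iii) Under Alexander--Lefschetz duality $\omega_1$ corresponds to a class
\[
\alpha_1\in H^m\big(\bfW\setminus D_1,\ (W\times\partial B)\cup\bfM_2\big)
\]
whose coboundary is, up to sign, the Thom class of $D_1$. The product $\hat x\cup\alpha_1$ is, up to sign, the cross product of $E_1x$ with the generator of $H^m(B,\partial B)$. In the same way $\omega_2$ corresponds to a class $\alpha_2$ relative to $(W\times\partial B)\cup\bfM_1$.

Put $X=W\times B\times B$, and let $X_i\subset X$ be the preimage of $D_i$ under the $i$-th projection to $\bfW$. The submanifolds $X_1$ and $X_2$ intersect transversally in $Z$. Pull back $\alpha_i$ along the $i$-th projection. Since $M_1^\circ\cup M_2^\circ=M$, the product $\alpha_1\cup\alpha_2$ is a class on $X\setminus(X_1\cup X_2)$ relative to the entire boundary. It is dual to a class
\[
\omega\in H_{2n}(X,X_1\cup X_2)\,.
\]
Pull back $\hat x$ along the first projection and $\hat y$ along the second. By associativity of the cup product, $E_1x\cup E_2y$ is Poincar\'e dual to $\pm\,\omega\cap(\hat x\cup\hat y)$. The iterated coboundary of $\alpha_1\cup\alpha_2$ is the product of the two Thom classes, up to sign. Dually, the composition
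\[
H_{2n}(X,X_1\cup X_2)\longrightarrow H_{2n-1}(X_1\cup X_2)\longrightarrow H_{2n-2}(Z)
\]
of the boundary map and the Mayer--Vietoris boundary sends $\omega$ to $\pm[Z]$.

Let $\JJ$ be the double mapping cylinder of $\PP\leftarrow\LL\to\PP$. The lift \eqref{eq:lift} maps the diagram $X_1\leftarrow Z\to X_2$ to this diagram, over the homotopy equivalence $X\to W$. So $\omega$ has an image $\omega'\in H_{2n}(W,\JJ)$, and $\hat x\cup\hat y$ is pulled back from $H^*(W,\JJ)$. The composition
\[
H_{2n}(W,\JJ)\longrightarrow H_{2n-1}(\JJ)\longrightarrow H_{2n-2}(\LL)
\]
is injective, because $H_{2n}(W)=0$ and $\PP$ is contractible. It sends $\omega'$ to $\pm[Z]$. By Theorem \ref{thm:annuli} we get $\omega'=0$, and (iii) follows from the naturality of the cap product.

(iv) Let $x\in H^k(W;\Lambda)$ with $0<k<2n$, and put $x_1=\bar E_1x$. By (i) the classes
\[
a=E_1(x-x_1)\in H^k(W,M_2^\circ;\Lambda)\,,\qquad b=E_2x_1\in H^k(W,M_1^\circ;\Lambda)
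\]
have the same image in $H^k(W;\Lambda)$. Their difference in $H^k(W,S;\Lambda)$ therefore comes from $\widetilde H^{k-1}(S;\Lambda)$, and it is annihilated by the Mayer--Vietoris coboundary to $H^{k+1}(W,M;\Lambda)$. The composition $\widetilde H^{k-1}(S;\Lambda)\to H^{k+1}(W,M;\Lambda)$ is injective: its domain is trivial unless $k=2n-1$, and then it is an isomorphism. So the difference vanishes, and $a$ and $b$ have a common lift $e\in H^k(W,M;\Lambda)$.

For any $y\in H^{2n-k}\big(W;\Hom(\Lambda,\Q/\Z)\big)$ we find with (i) and (iii) that
\[
e\cup y=b\cup E_1y+a\cup E_2y=0\,.
\]
By Poincar\'e duality $e=0$. Thus, $\bar E_2\bar E_1=0$, which together with (i) proves (iv).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ring}}]
We have seen that $\delta=0$. Let $I_i$ be the image of $\bar E_i$. By (i) and (iv) we have $H^{>0}(W)=I_1\oplus I_2$, and by (ii) the $I_i$ are ideals. The restriction of $E_i$ to $I_i$ is the required lift, see (iii).
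\end{proof}


\section{Smooth splitting}
\label{sec:smooth}

The fillings in Theorems \ref{thm:six} and \ref{thm:high} are admissible and simply connected, so Theorem \ref{thm:operators} applies. A properly embedded ball in a simply connected manifold separates, and gluing it to $M_i^\circ$ yields $M_i$ up to a homotopy sphere. There are no exotic $5$-spheres. It therefore suffices to prove that $W$ splits.

\subsection{Highly connected fillings}

\begin{proof}[{\bf Proof of Theorem \ref{thm:high}}]
By duality $M$, and hence each $M_i^\circ$, is $(n-2)$-connected. So $\pi_n(W,M_i^\circ)=H_n(W,M_i^\circ)$. Choose bases of the two summands $I_i$ of the free group $H^n(W)$. Applying $E_i$ and Poincar\'e duality we obtain two families of $n$-discs in $W$, the $i$-th with boundary in the interior of $M_i^\circ$. Together they represent a basis of $H_n(W,M)$.

As $n\geq3$ and both $W$ and $M_i^\circ$ are simply connected, the discs of each family can be made embedded and pairwise disjoint by pushing double points across the boundary, see \cite[Chapter 4]{wal99}. Two discs from different families have intersection number zero by Theorem \ref{thm:operators} (iii). The Whitney trick makes them disjoint.

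Remove from $W$ a collar of $M$ and tubular neighbourhoods of all discs. The remaining manifold $C$ is acyclic, because $H_*(C,\partial C)$ is concentrated in degree $2n$. Hence, $\partial C$ is a homology sphere. A parallel copy of $S$ divides it into two manifolds, which are acyclic by the Mayer--Vietoris sequence. They are obtained from $M_1^\circ$ and $M_2^\circ$ by surgeries on $(n-1)$-spheres of codimension $n\geq3$, so they are simply connected. A compact contractible manifold of dimension at least $5$ that is bounded by a standard sphere is a ball, see \cite[\S9]{mil65}. Either of the two balls, extended across the collar, is bounded by $S$.
\end{proof}

\subsection{Dimension six}

We use the following case of Kreck's modified surgery theory. It is \cite[Theorem D]{kre99} for $q=3$, in the version for manifolds with boundary, see \cite[Section 7]{kre99}.

\begin{thm}[Kreck]
\label{thm:kreck}
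Let $V_0$ and $V_1$ be compact simply connected spin $6$-manifolds with the same boundary and the same Euler characteristic. Let $V_k\to K(A,2)$ be maps that induce isomorphisms on $\pi_2$. Suppose that the maps and the spin structures agree on the boundary, and that $V_0\cup-V_1$ is zero in $\Omega_6^\Spin\big(K(A,2)\big)$. Then the identity of the boundary extends to a diffeomorphism $V_0\to V_1$.
\end{thm}

Let $W$ be as in Theorem \ref{thm:six}, and put $A=H_2(W)$. Since the projections $\bar E_i$ of $H^2(W;\Lambda)=\Hom(A,\Lambda)$ are natural in $\Lambda$, they are induced by a decomposition $A=A_1\oplus A_2$. Put $K_i=K(A_i,2)$. Applying $E_i$ to the projection $A\to A_i$ gives classes, or maps,
\[
f_1\co(W,M_2^\circ)\to(K_1,*)\,,\qquad f_2\co(W,M_1^\circ)\to(K_2,*)\,.
\]
The map $f=(f_1,f_2)\co(W,M)\to(K_1\times K_2,K_1\vee K_2)$ induces an isomorphism $\pi_2W\to A$. By Theorem \ref{thm:operators} (iii),
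\begin{equation}
\label{eq:cup}
f_1\cup f_2=0\quad\text{in}\quad H^4(W,M;A_1\otimes A_2)\,.
\end{equation}

\begin{lem}
\label{lem:bordism}
The class of $(W,M,f)$ in $\Omega_6^\Spin(K_1\times K_2,K_1\vee K_2)$ is zero.
\end{lem}

\begin{proof}
Consider the Atiyah--Hirzebruch spectral sequence of $K_1\wedge K_2$. As $A$ has no $2$-torsion, $K_i$ has the mod $2$ cohomology of a product of copies of $\C P^\infty$. So the only terms of total degree $6$ are $E^2_{6,0}=H_6(K_1\wedge K_2)$ and $E^2_{4,2}=H_4(K_1\wedge K_2;\Z_2)$. The differential $E^2_{6,1}\to E^2_{4,2}$ is dual to $\mathrm{Sq}^2$, see \cite{tei93}. The map $\mathrm{Sq}^2(x\otimes y)=x^2\otimes y+x\otimes y^2$ is injective in degree $4$, so the differential is onto. Hence, the bordism group injects into $H_6(K_1\wedge K_2)$.

We have $H_3(K_i)=0$, and $H_4(K_i)$ is Whitehead's group $\Gamma(A_i)$. Therefore,
\[
H_6(K_1\wedge K_2)=\big(A_1\otimes\Gamma(A_2)\big)\oplus\big(\Gamma(A_1)\otimes A_2\big)\,.
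\]
The cap product with the fundamental class $\iota_i$ of $K_i$ is the natural map $\Gamma(A_i)\to A_i\otimes A_i$. In the absence of $2$-torsion it is split injective. So the cap product with $\iota_1\times\iota_2$ embeds $H_6(K_1\wedge K_2)$ into $H_2(K_1\times K_2;A_1\otimes A_2)$. By \eqref{eq:cup} it annihilates $f_*[W,M]$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:six}}]
We construct a split manifold to which Theorem \ref{thm:kreck} applies.

\emph{A split model.} By Lemma \ref{lem:bordism}, $W$ is spin bordant over $K_1\times K_2$, relative to $M$, to a manifold $W'$ that maps to $K_1\vee K_2$. Replace the wedge point by an interval. A transverse preimage of its midpoint is a spin hypersurface $H\subset W'$ with boundary $S$ that separates $M_1^\circ$ from $M_2^\circ$. Since $\Omega_5^\Spin=0$, the manifold $H\cup_SD^5$ bounds a spin manifold $Y$. Cut $W'$ along $H$, and glue a copy of $\pm Y$, mapped to the base point, to each side. This gives spin manifolds $V_i\to K_i$ with boundary $M_i^\circ\cup_SD^5$, which we identify with $M_i$. Attaching $Y\times[0,1]$ to $W'\times[0,1]$ shows that $V_1\natural V_2$ is bordant to $W'$ relative to $M$. By surgery in the interior we make $V_i$ connected and simply connected, with $\pi_2V_i\cong A_i$.

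\emph{The intersection forms.} Let $V$ be one of $W$, $V_1$, $V_2$. The cokernel of the adjoint of the skew-symmetric intersection form on $H_3(V)/\text{torsion}$ is the quotient of $H^3(V)$ by its torsion and by the image of $H^3(V,\partial V)$. The torsion of $H^3(V)$ is the image of $H^3\big(K(H_2V,2)\big)$. The image of $H^3(V)$ in $H^3(\partial V)\cong H_2(\partial V)$ is the kernel of $H_2(\partial V)\to H_2(V)$. Consequently, the cokernel is
\[
C_i=\ker\big(H_2(M_i)\to A_i\big)\big/f_i^*H^3(K_i)
\]
for $V_i$, and $C_1\oplus C_2$ for $W$. Let $d_i$ be the minimal number of generators of $C_i$.

If $b_3(V_i)>d_i$, the normal form of skew-symmetric integral matrices provides two classes in $H_3(V_i)$ with intersection number $1$. They are represented by embedded spheres that meet in a single point, and these split off a connected summand $S^3\times S^3$, cf.\ \cite{wal66}. Removing it changes neither $\pi_2$ nor the bordism class. So we may assume that $b_3(V_i)=d_i$.

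On the other hand, $H^3(W)$ is the direct sum of the degree $3$ parts of $I_1$ and $I_2$. The first restricts to zero on $M_2^\circ$, and the second on $M_1^\circ$. Hence, the degree $3$ part of $I_i$, modulo its torsion, surjects onto $C_i$. This shows
\[
b_3(W)\geq d_1+d_2=b_3(V_1\natural V_2)\,.
\]
As the forms are skew-symmetric, both sides are congruent modulo $2$ to the rank of $C_1\oplus C_2$. Adding copies of $S^3\times S^3$ to $V_1$, we achieve equality.

\emph{Conclusion.} Both $V=W$ and $V=V_1\natural V_2$ have $b_1=b_5=0$ and $H_2=A$. The number $b_4(V)$ is the rank of $H^2(V,M)$, which is determined by the map $M\to K_1\times K_2$. So the Euler characteristics agree. By Theorem \ref{thm:kreck} there is a diffeomorphism $W\to V_1\natural V_2$ that is the identity on $M$. In $V_1\natural V_2$ the sphere $S$ bounds a properly embedded ball.
\end{proof}


\end{document}
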